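\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title{Every integer is the signature of a cusped hyperbolic $4k$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in each dimension divisible by four, every integer is the signature of a cusped hyperbolic manifold of finite volume. This was known only in dimension four, by work of Kolpakov, Riolo and Tschantz. We also go beyond their examples in that dimension, by building hyperbolic $4$-manifolds whose signature exceeds their Euler characteristic. Both results rest on the description of cusps with totally geodesic boundary as interval bundles, used by Kolpakov, Reid and Riolo to obstruct geometric bounding.

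\medskip\noindent
\textit{2020 AMS Classification:} 57K32, 57R20, 58J28, 22E40.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Unless stated otherwise, a hyperbolic manifold is connected, oriented, complete, and has finite volume. It is \emph{cusped} if it is not compact.

A cusped hyperbolic $4k$-manifold $M$ is the interior of a compact manifold with boundary, whose signature we denote by $\sigma(M)$. The \emph{slope} of $M$ is the ratio $\sigma(M)/\chi(M)$, where the Euler characteristic $\chi(M)$ is a fixed positive multiple of the volume.

Closed hyperbolic manifolds have zero signature, because their Pontryagin forms vanish. In the cusped case, Long and Reid \cite{LR} expressed $\sigma(M)$ through the $\eta$-invariants of the cusp sections. Martelli \cite{Ma} asked whether it can be non-zero in dimension four, and Kolpakov, Riolo and Tschantz \cite{KRT} showed that every integer occurs there. Their proof starts from a gluing of the ideal $24$-cell found by computer, and is specific to that dimension.

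For $k\geq2$ we know of no example with non-zero signature in the literature. There are flat manifolds of higher dimension with $\eta\neq0$, c.f.\ \cite{Sz}, and every flat manifold is the section of some cusp \cite{LR2,Mc}. However, these results give no control on the remaining cusps, whose contributions may cancel the given one.

Our main purpose is to determine the possible signatures in all dimensions.

\begin{theorem}\label{thm1}
For every $k\geq1$, every integer is the signature of a cusped hyperbolic $4k$-manifold.
\end{theorem}

The examples can be taken arithmetic, with volume linear in the signature. More precisely:

\begin{theorem}\label{thm2}
For every $k\geq1$ there is an integer $c_k>0$ with the following property. For all integers $\nu\geq1$ and $s$ with $|s|\leq\nu$, there is a cusped hyperbolic $4k$-manifold $M$ covering the orbifold $\Hy^{4k}/\mathrm{O}^+(4k,1;\Z)$ such that
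$$\chi(M)=c_k\,\nu,\qquad \sigma(M)=s.$$
\end{theorem}

The linear range is optimal up to the constant, since the Betti numbers are at most linear in the volume by a theorem of Gromov \cite{BGS}. The slopes obtained in \cite{KRT} are the numbers $\pm1/j$ with $j$ odd. Theorem \ref{thm2} gives at once:

\begin{cor}
Every rational number in $[-1/c_k,1/c_k]$ is the slope of a cusped hyperbolic $4k$-manifold.
\end{cor}

The proofs use an observation of Kolpakov, Reid and Riolo \cite{KRR}: the section of a cusp with totally geodesic boundary is an $I$-bundle, and it is either a product or twisted. They deduced that the cusps of a geometric boundary are paired unless they carry a free orientation-reversing involution. We use the same dichotomy to build manifolds.

Suppose that we cut along a totally geodesic hypersurface $\Sigma$ and reglue by an isometry $g$. If every cusp of $\Sigma$ is joined to itself by a trivial product bundle, the new $\eta$-invariants sum to zero, because the cusp sections of $\Sigma$ bound equivariantly. We arrange instead that exactly one cusp of $\Sigma$ is closed off by twisted bundles. This removes one term from the vanishing sum, and we can make that term equal to $\pm1$.

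Kolpakov, Riolo and Tschantz also ask for the maximum slope in dimension four \cite[Question 1.6]{KRT}. They bound it by $28.63$, while their examples reach exactly $1$, the value in Winkelnkemper's inequality $|\sigma|\leq\chi$. By following the $I$-bundles in the block of Kolpakov and Martelli \cite{KM}, we show that this inequality fails for cusped hyperbolic manifolds, and by an arbitrarily large amount.

\begin{theorem}\label{thm3}
There is a cusped hyperbolic $4$-manifold with $\chi=12$ and $\sigma=16$. Moreover, for every positive integer $j\equiv1 \pmod 4$ there is one with $\chi=48j$ and $\sigma=60j+4$.
\end{theorem}

The maximum slope itself is not determined here, and our proof gives no explicit value for $c_k$.

In Section \ref{sec:cusps} we compute the $\eta$-invariants that we need. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec:all}, and Theorem \ref{thm3} in Section \ref{sec:slope}.

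\section{Cusp sections of glued manifolds}\label{sec:cusps}

Throughout the paper we put $n=4k$ and $m=2k-1$. Thus $m$ is odd and $n-2=2m$.

\subsection{Chains of $I$-bundles}

Let $E$ be a closed oriented flat manifold, and $\iota$ a fixed-point-free orientation-reversing isometric involution of $E$. The \emph{twisted $I$-bundle} $K(E,\iota)$ is obtained from $E\times[0,\ell]$ by identifying $(x,\ell)$ with $(\iota x,\ell)$. It is an oriented flat manifold with totally geodesic boundary $E$.

\begin{lemma}[{\cite[Lemma 2.6 and its proof]{KRR}}]\label{lem:KRR}
A compact connected orientable flat manifold with non-empty totally geodesic boundary is isometric to a product $E\times[0,\ell]$ or to a twisted $I$-bundle $K(E,\iota)$.
\end{lemma}

Suppose that hyperbolic manifolds with totally geodesic boundary are glued along their boundaries by isometries which match up horospherical sections of the cusps. The result is complete. By Lemma \ref{lem:KRR}, each of its cusp sections that meets the gluing locus is a chain of $I$-bundles, of one of two kinds.

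\begin{defn}
A \emph{closed chain} is a cycle of product bundles. It is the flat mapping torus $E_\varphi$ of an isometry $\varphi$ of $E$, called its \emph{monodromy}. An \emph{open chain} consists of two twisted bundles joined by a (possibly empty) row of product bundles.
\end{defn}

\subsection{The $\eta$-invariant of a closed chain}

We write $\eta$ for the invariant of the odd signature operator \cite{APS}. It is unchanged by rescaling the metric, and it changes sign with the orientation. In particular, it vanishes in the presence of an orientation-reversing isometry.

\begin{prop}[Long and Reid \cite{LR}]\label{prop:LR}
If $S_1,\ldots,S_r$ are the cusp sections of a hyperbolic $4k$-manifold $M$, then $\sigma(M)=-\sum_i\eta(S_i)$.
\end{prop}

We recall why this holds for any $k$ and $r$. In a cusp the metric is $h^{-2}(g_{\rm flat}+dh^2)$. Hence, after truncating the cusps, a conformal change makes it a product near the boundary. The Pontryagin forms of a conformally flat metric vanish \cite{CS}, so the formula is the signature theorem of \cite{APS}.

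Now let $E$ be a closed oriented flat $2m$-manifold, possibly disconnected, and let $\varphi$ be an orientation-preserving isometry of finite order. Since $m$ is odd, the complex harmonic $m$-forms split into the $(\pm i)$-eigenspaces $\calH^\pm$ of the Hodge star. These are exchanged by complex conjugation. If $e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_b}$ are the eigenvalues of $\varphi^*$ on $\calH^+$, we put
$$\delta(E,\varphi)=4\sum_{j=1}^b\saw{\theta_j}.$$
Here $\saw{\theta}=\theta-\lfloor\theta\rfloor-\frac12$ for $\theta\notin\Z$, and $\saw{\theta}=0$ for $\theta\in\Z$. This is an odd function of $\theta$. Note that $\delta$ is additive under disjoint unions.

The next formula is classical, c.f.\ \cite{At,Do}; we include a short proof.

\begin{lemma}\label{lem:eta}
We have $\eta(E_\varphi)=\varepsilon\,\delta(E,\varphi)$, where the sign $\varepsilon=\pm1$ depends only on $k$. In particular, $\eta(E_\varphi)$ does not depend on the lengths of the intervals in the chain.
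\end{lemma}

\begin{proof}
Identify an even form $\alpha+dt\wedge\beta$ on $E\times\R$ with the $t$-dependent form $\alpha+\beta$ on $E$. The odd signature operator, which is $\pm{*d}\pm{d*}$ in each degree, becomes $J\partial_t+A$. Here $J$ is the Hodge star of $E$ up to a sign depending on the degree, and $A$ is a self-adjoint operator on $E$. Both commute with $\varphi^*$. Since the square of $J\partial_t+A$ is the Laplacian, we have $J^2=-1$ and $JA=-AJ$, and $A^2$ is the Laplacian of $E$.

On the orthogonal complement of the harmonic forms of $E$, the operator $JA|A|^{-1}$ anticommutes with $J\partial_t+A$. On the harmonic forms of degree different from $m$, so does the operator that equals $1$ in degrees below $m$ and $-1$ in degrees above $m$. These two parts of the spectrum are therefore symmetric.

Let $\ell$ be the length of the base circle. An eigenline of $\varphi^*$ in $\calH^+$ with eigenvalue $e^{2\pi i\theta}$ contributes the spectrum $\frac{2\pi}{\ell}(\Z+\theta)$, up to a sign depending only on $k$. The conjugate line in $\calH^-$ contributes the same spectrum, because the operator is real. The $\eta$-invariant of the set $\Z+\theta$ is $-2\saw{\theta}$, and the formula follows.
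\end{proof}

\begin{lemma}\label{lem:bound}
If $E$ is the boundary of a compact oriented manifold $Q$, and $\varphi$ extends to a diffeomorphism of $Q$, then $\delta(E,\varphi)=0$.
\end{lemma}

\begin{proof}
The image $\mathcal L$ of $H^m(Q;\R)$ in $H^m(E;\R)$ is $\varphi^*$-invariant. By Poincar\'e--Lefschetz duality, it is Lagrangian for the intersection form. The Hermitian form $i\int_E\alpha\wedge\bar\beta$ vanishes on $\mathcal L\otimes\C$ and is definite on $\calH^-$. So the projection $\mathcal L\otimes\C\to\calH^+$ is injective, and by dimension it is an equivariant isomorphism. Thus the eigenvalues of $\varphi^*$ on $\calH^+$ are those of a real matrix, and their contributions to $\delta$ cancel.
\end{proof}

\subsection{A quarter-turn in every dimension}\label{subsec:F}

The square torus has a quarter-turn, with $\delta=\pm1$, and a glide reflection, which defines a twisted $I$-bundle. We need a flat $2m$-manifold with both features. The action below is modelled on the cyclic presentation of Hantzsche--Wendt manifolds, c.f.\ \cite{MiRo}.

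Let $v\in(\Z/2)^{2m}$ act on the torus $T=(\R/4\Z)^{2m}$ by
$$(v\cdot z)_j=(-1)^{v_j}z_j+2v_{j-1},$$
with indices modulo $2m$. This is a group action. If $v$ is not a constant vector, then
\begin{equation}\label{eq:free}
v_j=0\quad\text{and}\quad v_{j-1}=1\quad\text{for some } j,
\end{equation}
so $v$ has no fixed point. Consider the subgroups
$$V'=\{v_{m+1}+\cdots+v_{2m}=0\},\qquad V=\{v\in V' : v_1+\cdots+v_m=0\}.$$
Since $m$ is odd, $V'$ does not contain $(1,\ldots,1)$, and hence it acts freely. Thus $F=T/V$ is an oriented flat manifold, and $V'/V$ acts on it by a fixed-point-free orientation-reversing involution $\iota$.

The map
$$g(z_1,\ldots,z_{2m})=(-z_{m+1},\ldots,-z_{2m},z_1,\ldots,z_m)$$
preserves the orientation and has order $4$. Conjugation by $g$ shifts the entries of $v$ by $m$ places. So $g$ normalises $V$ and descends to $F$.

\begin{lemma}\label{lem:F}
We have $\delta(F,g)=\pm1$. The open chains obtained by gluing two copies of $K(F,\iota)$ via the identity, or via $g$, have $\eta=0$.
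\end{lemma}

\begin{proof}
The harmonic forms on $F$ are the constant forms invariant under $V$. In degree $m$ they are spanned by
$$\alpha=dz_1\wedge\cdots\wedge dz_m,\qquad\beta=dz_{m+1}\wedge\cdots\wedge dz_{2m}.$$
We have $g^*\alpha=-\beta$ and $g^*\beta=\alpha$. Therefore $\calH^+$ is a line on which $g^*$ acts by $\pm i$, and $\delta(F,g)=4\saw{\pm\frac14}=\mp1$.

Each of the two open chains is a product $F\times I$ whose ends are closed up by involutions induced by elements of $(\Z/2)^{2m}$. The reflection $z_1\mapsto-z_1$ of $T$ commutes with this whole group. Hence it induces an orientation-reversing isometry of the chain.
\end{proof}

\section{Realising all signatures}\label{sec:all}

In this section we realise $F$ as a cusp section of a hyperbolic $(n-1)$-manifold $\Sigma$, embed $\Sigma$ geodesically with prescribed chains, and then cut and reglue.

\subsection{An arithmetic hypersurface}\label{subsec:Sigma}

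The use of congruence subgroups to realise a flat manifold as a cusp section follows \cite{LR2,Mc}.

Let $q(x,a,b)=|x|^2-2ab$ on $\Z^{n-1}\times\Z\times\Z$, with bilinear form $(\cdot\,,\cdot)$, and let $\Gamma=\mathrm O^+(q,\Z)$. The form $q$ is odd and unimodular, so $\Gamma$ is conjugate to $\mathrm O^+(n,1;\Z)$. We use the upper half-space model in which $\infty$ corresponds to $u=(0,1,0)$, and the Euclidean isometry $x\mapsto Ax+w$ of $\R^{n-1}$ corresponds to
\begin{equation}\label{eq:matrix}
(x,a,b)\longmapsto\big(Ax+bw,\ a+\langle Ax,w\rangle+\tfrac12b|w|^2,\ b\big).
\end{equation}
This lies in $\Gamma$ if $A$ is a signed permutation matrix and $w\in2\Z^{n-1}$.

Fix a multiple $L$ of $8$ with $L>2(n+1)$, and let $\Gamma(L)$ be the principal congruence subgroup of level $L$. By \eqref{eq:matrix}, the stabiliser of $\infty$ in $\Gamma(L)$ consists of the translations by $L\Z^{n-1}$.

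Write $x=(z,t)\in\R^{2m}\times\R$, and let $h$ be the height. The hyperplane $H=\{t=0\}$ is orthogonal to the vector $e=((0,\ldots,0,1),0,0)$. The reflection $r$ in $H$ belongs to $\Gamma$, and so does $g$, extended trivially in the variable $t$.

For an odd integer $D>0$, let $P(D)<\Gamma$ be the group of all maps
\begin{align*}
(z,t)&\mapsto(\tilde vz,\ t+\lambda), & &v\in V, & &\lambda\in4D\Z,\\
(z,t)&\mapsto(\tilde vz,\ -t+\lambda), & &v\in V'\smallsetminus V, & &\lambda\in2D+4D\Z,
\end{align*}
where $\tilde v$ ranges over the lifts of $v$ to $\R^{2m}$. It preserves the orientation, and $P(D)<P(1)$. The quotient $\R^{n-1}/P(D)$ is $F\times[-D,D]$ with both ends closed up by $\iota$, that is, the double of $K(F,\iota)$. The maps with $\lambda=0$ form a subgroup $\Delta_0\cong\pi_1(F)$.

Put $\Gamma_1=P(1)\,\Gamma(L)$, and let $\Delta$ be the stabiliser of $H$ in $\Gamma_1$.

\begin{lemma}\label{lem:arith}
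The following hold.
\begin{enumerate}
\item The group $\Gamma_1$ is torsion-free, preserves the orientation, and is normalised by $r$.
\item Any two $\Gamma_1$-translates of $H$ are equal or disjoint.
\item The group $\Delta$ preserves each side of $H$ and is normalised by $g$. The stabiliser of $\infty$ in $\Delta$ is $\Delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $P(1)$ and $\Gamma(L)$ preserve the orientation and are normalised by $r$. Since $L>2(n+1)$, a matrix of finite order in $\Gamma$ whose trace is congruent to $n+1$ modulo $L$ is the identity.

Let $\gamma\in\Gamma_1$ have finite order, with $\gamma\equiv p \pmod L$ and $p\in P(1)$. The element $p^2$ is a translation, so it has trace $n+1$. Hence $\gamma^2=1$ and $p^2\in\Gamma(L)$. If $p$ is not a translation, then by \eqref{eq:free} it shifts some coordinate $z_j$ by $2$ modulo $4$. Then $p^2$ shifts $z_j$ by $4$ modulo $8$, which is impossible as $8$ divides $L$. So $p$ is a translation, it has trace $n+1$, and $\gamma=1$.

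(2) For $\gamma\in\Gamma_1$, the element $r\gamma r\gamma^{-1}\in\Gamma_1$ fixes $H\cap\gamma H$ pointwise. If this intersection is non-empty, the element is trivial by (1), and so $\gamma H=H$.

(3) Let $\gamma\in\Delta$ be congruent to $p\in P(1)$. Then $\gamma e=\pm e$, while $pe=\pm(e+\lambda u)$ by \eqref{eq:matrix}. Therefore $L$ divides $\lambda$. So $p$ is of the first type, it is congruent to an element of $\Delta_0$, and $\gamma e=e$. This proves that
$$\Delta=\{\gamma\in\Delta_0\,\Gamma(L):\gamma e=e\}.$$
The element $g$ fixes $e$ and normalises $\Delta_0$ and $\Gamma(L)$, so it normalises $\Delta$. Finally, an element of $\Gamma(L)$ fixing both $\infty$ and $e$ is a translation by a vector of $L\Z^{2m}\times\{0\}$, and thus lies in $\Delta_0$.
\end{proof}

The group $\Delta$ has finite index in the stabiliser of $H$ in $\Gamma$. Hence $\Sigma=H/\Delta$ is a cusped hyperbolic $(n-1)$-manifold, on which $g$ acts preserving the orientation.

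Let $\xi_0=\infty,\xi_1,\ldots,\xi_d\in\partial H$ represent the cusps of $\Sigma$. Denote their stabilisers in $\Delta$ by $\Delta_i$, and their sections by $F_0,\ldots,F_d$. We take all the sections of the same small volume, so that $g$ permutes them. Up to scale, $F_0$ is $F$, and $g$ acts on it as in Section \ref{subsec:F}. So $g$ also preserves
$$E=F_1\sqcup\cdots\sqcup F_d.$$
Lemma \ref{lem:bound}, applied to $\Sigma$ with its cusps truncated, and Lemma \ref{lem:F} give
\begin{equation}\label{eq:delta}
\delta(E,g)=-\delta(F_0,g)=\pm1.
\end{equation}
In particular, $E$ is not empty.

\subsection{Prescribing the chains}

We need the following theorem of Bergeron, Haglund and Wise. It covers non-compact quotients; see \cite[Corollary 1.12 and the final remark]{BHW} and \cite[Theorem 6.2]{KRS}.

\begin{theorem}\label{thm:BHW}
Every geometrically finite subgroup of an arithmetic lattice of simplest type in $\mathrm O^+(n,1)$ is an intersection of finite-index subgroups of that lattice.
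\end{theorem}

Separability was used to embed arithmetic manifolds geodesically in \cite{KRS}. Here we first attach cusps to $\Sigma$, in the manner of the combination theorems of \cite{BC}, in order to control the ambient cusps as well.

\begin{prop}\label{prop:chains}
There is a manifold $N$ finitely covering $\Hy^n/\Gamma_1$ which contains two disjoint, two-sided, totally geodesic copies $\Sigma$ and $\Sigma'$ of $H/\Delta$, such that:
\begin{enumerate}
\item distinct cusps of $\Sigma\sqcup\Sigma'$ lie in distinct cusps of $N$;
\item for $i\geq1$, each of the two copies of $F_i$ is a fibre of a cusp section $F_i\times S^1$ of $N$;
\item each of the two copies of $F_0$ cuts a cusp section of $N$ into two copies of $K(F,\iota)$, glued via the identity.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the cusp groups.}
For each $i$ we use upper half-space coordinates $(z,t,h)$ in which $\xi_i=\infty$ and $H=\{t=0\}$, keeping the previous ones for $i=0$. The group $\Delta_i$ acts on the variable $z$ only.

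Let $i\geq1$, and let $u_i$ be an integral isotropic vector representing $\xi_i$. The map
$$y\longmapsto y+L(y,u_i)\,e-L(y,e)\,u_i-\tfrac12L^2(y,u_i)\,u_i$$
belongs to $\Gamma(L)$, and is a non-trivial translation in the variable $t$. Let $\tau_i\colon t\mapsto t+2D_i$ be a power of it with $D_i>0$, and put $P_i=\Delta_i\times\langle\tau_i\rangle$. For $i=0$, put $P_0=P(D_0)$ with $D_0$ odd. All the groups $P_i$ lie in $\Gamma_1$, and the flat manifolds $\R^{n-1}/P_i$ are the sections required in (2) and (3).

We choose the $D_i$ so large that the horoballs $B_i=H\cap\{h>D_i\}$ project to disjoint embedded cusps of $\Sigma$, and that their distinct $\Delta$-translates are at distance at least $1$ from each other.

\emph{Step 2: a manifold of infinite volume.}
The orthogonal projection $\pi\colon\Hy^n\to H$ does not increase distances, and is given by
$$\pi(z,t,h)=\big(z,0,\sqrt{t^2+h^2}\big).$$
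So it maps the half-spaces $U_i^\pm=\{\pm t>D_i\}$ into $B_i$. It follows that the $\Delta$-translates of these half-spaces are equal or disjoint, and that the stabiliser of $U_i^\pm$ in $\Delta$ is $\Delta_i$.

To produce the second copy of $\Sigma$, we choose one more half-space. Take a small closed ball $O\subset H$ that embeds in $\Sigma$ and misses the closures of all translates of the $B_i$. The closure of $\pi^{-1}(O)$ contains an open subset of $\partial\Hy^n$. As $\Gamma_1$ is a lattice, it has a loxodromic element with attracting point in this subset and repelling point off $\partial H$. A high power $\gamma$ of this element gives a hyperplane $\gamma H$ bounding an open half-space $U\subset\pi^{-1}(O)$. The reflection $r'=\gamma r\gamma^{-1}$ normalises $\Gamma_1$, and $r'r\in\Gamma_1$.

Let $X$ be the complement in $\Hy^n$ of all the $\Delta$-translates of $U$ and of the $U_i^\pm$. Then $X/\Delta$ has totally geodesic boundary, with components $\partial U$ and $\partial U_i^\pm/\Delta_i$. We close it up in three stages:
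\begin{itemize}
\item for $i\geq1$, we glue $\partial U_i^-/\Delta_i$ to $\partial U_i^+/\Delta_i$ via $\tau_i$;
\item we glue each of $\partial U_0^\pm/\Delta_0$ to itself via the free involution $\iota$;
\item we double the result along $\partial U$.
\end{itemize}
Call the resulting manifold $Y$.

Fix $h_0>\max_i D_i$. The region $\{|t|\leq D_i,\ h\geq h_0\}$ lies in $X$, and $\pi$ maps it into $B_i$. Since the gluing maps at $\xi_i$ preserve $h$, this region closes up to an embedded cusp of $Y$ with section $\R^{n-1}/P_i$. Counting the mirror images, we get $2(d+1)$ disjoint cusps. Away from them, the distances between distinct boundary hyperplanes of $X$ are bounded below. Hence $Y$ is complete, and $Y=\Hy^n/\Lambda$, where $\Lambda<\Gamma_1$ is generated by $\Delta$, the $P_i$, and their conjugates by $r'$. As the cusps are embedded and disjoint, we also obtain:
\begin{itemize}
\item[$(*)$] the points $\xi_i$ and $r'\xi_i$, for $0\leq i\leq d$, lie in distinct $\Lambda$-orbits, and their stabilisers in $\Lambda$ are $P_i$ and $r'P_ir'$.
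\end{itemize}

\emph{Step 3: $\Lambda$ is geometrically finite.}
Let $\overline X$ be the union of $X$ with its ideal points not in $\partial H$. Each such point has a neighbourhood covered by at most two $\Lambda$-translates of $\overline X$ and $r'\overline X$, so it lies in the domain of discontinuity of $\Lambda$.

The projection $\pi$ extends to a proper map $\overline X\to H$. Thus the part of $\overline X/\Delta$ over the complement of the cusps of $\Sigma$ is compact. The part over the $i$-th cusp lies in $\{|t|\leq D_i,\ h\geq0\}/\Delta_i$, and is relatively compact outside $\{h\geq h_0\}$. Consequently, $Y$ together with its conformal boundary is the union of a compact set and finitely many cusps of full rank. This is one of the equivalent definitions of geometric finiteness in \cite{Bo}.

\emph{Step 4: a finite cover.}
Let $\xi,\xi'$ be two of the points in $(*)$, possibly equal. The stabiliser $\Lambda_\xi$ acts cocompactly on horospheres, so it has finite index in the stabiliser of $\xi$ in $\Gamma_1$. Therefore the set $\{\gamma\in\Gamma_1:\gamma\xi=\xi'\}$ is a finite, possibly empty, union of left cosets of $\Lambda_\xi$. By $(*)$, none of these cosets meets $\Lambda$, apart from $\Lambda_\xi$ itself when $\xi=\xi'$.

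By Theorem \ref{thm:BHW}, there is a finite-index subgroup $\Gamma_2<\Gamma_1$ which contains $\Lambda$ and misses one representative of each of the other cosets, for all pairs $\xi,\xi'$. It then misses those cosets entirely, so $(*)$ holds with $\Gamma_2$ in place of $\Lambda$.

Put $N=\Hy^n/\Gamma_2$. The hyperplanes $H$ and $r'H=r'rH$ are $\Gamma_1$-translates of each other, and their stabilisers in $\Gamma_2$ are $\Delta$ and $r'\Delta r'$. By Lemma \ref{lem:arith}, they project to embedded two-sided copies $\Sigma,\Sigma'$ of $H/\Delta$, which are equal or disjoint. By $(*)$ they enter different cusps of $N$, so they are disjoint. Properties (1)--(3) now follow from $(*)$.
\end{proof}

\subsection{Cutting and regluing}

Let $N_0=N$, and let $N_1$ be obtained by cutting $N$ along $\Sigma$ and regluing via $g$. For the effect of such mutations on $\eta$-invariants in dimension three, c.f.\ \cite{MeRu}.

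\begin{prop}\label{prop:mutation}
The manifold $N_1$ is hyperbolic, and $\sigma(N_1)-\sigma(N_0)=\pm1$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:chains}(1), we can choose the cusp sections of $N$ so that they meet $\Sigma$ in $F_0,\ldots,F_d$. These are permuted by $g$, so the sections match up and $N_1$ is complete. Only the cusps that meet $\Sigma$ are affected.

After cutting, each $F_i$ with $i\geq1$ gives a product bundle, which joins the two copies of $F_i$ via the identity. The section through $F_0$ gives one twisted bundle $K(F,\iota)$ on each side of $\Sigma$.

After regluing, the product bundles form closed chains. Their union is the mapping torus $E_g$, up to the lengths of the intervals, and all of them cross $\Sigma$ in the same direction. The two twisted bundles form an open chain, which has $\eta=0$ both before and after the regluing by Lemma \ref{lem:F}. The sections $F_i\times S^1$ of $N_0$ also have $\eta=0$. Proposition \ref{prop:LR}, Lemma \ref{lem:eta} and \eqref{eq:delta} now give
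$$\sigma(N_1)-\sigma(N_0)=-\eta(E_g)=\pm\,\delta(E,g)=\pm1.\qedhere$$
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
It suffices to prove Theorem \ref{thm2}. Put $c_k=2\chi(N)$, and suppose first that $0\leq s\leq\nu$.

For $a=0,1$, let $W_a$ be $N_a$ cut along $\Sigma'$. It is connected: since $E\neq\emptyset$, some closed chain crosses $\Sigma'$ exactly once. The cusps of $N_a$ that meet $\Sigma'$ are as in Proposition \ref{prop:chains}, so they have $\eta=0$. Hence the $\eta$-invariants of the cusps of $W_a$ that miss the boundary sum to $-\sigma(N_a)$.

Form $Z_s$ by gluing in a row $s$ copies of $W_1$ and $\nu-s$ copies of $W_0$. At each step, the positive copy of $\Sigma'$ in one piece is glued via the identity to the negative copy in the next. Let
$$M=Z_s\cup(-Z_0),$$
where the two boundaries are identified via the identity, and $-Z_0$ has the opposite orientation. This is a cusped hyperbolic manifold with $\chi(M)=2\nu\chi(N)=c_k\nu$.

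A cusp section of $M$ that meets a copy of $\Sigma'$ is either a product $F_i\times S^1$ or a double of $K(F,\iota)$, so it has $\eta=0$. By Propositions \ref{prop:LR} and \ref{prop:mutation},
$$\sigma(M)=s\,\sigma(N_1)+(\nu-s)\,\sigma(N_0)-\nu\,\sigma(N_0)=\pm s.$$
The two orientations of $M$ realise both $s$ and $-s$.

Finally, $g$ and the reflections in the $\Gamma$-translates of $H$ belong to $\Gamma$. So all our gluings lift to elements of $\Gamma$, and $M$ covers $\Hy^n/\Gamma$.
\end{proof}

\section{Beyond slope one}\label{sec:slope}

In this section $n=4$, and all chains are closed, with torus fibre. We first find a manifold with many short chains, and then pass to covers in which all their non-zero contributions have the same sign.

\subsection{The block}

We recall the block of Kolpakov and Martelli \cite{KM}. In the Klein model, the ideal right-angled $24$-cell $C$ has vertices $(f+u)/\sqrt2$, where $f,u\in\{\pm e_1,\ldots,\pm e_4\}$ are orthogonal. Its volume is $4\pi^2/3$, which corresponds to $\chi=1$. Eight of its facets have normals $\pm e_i$, and are pairwise disjoint. The other sixteen have normals $(\pm1,\pm1,\pm1,\pm1)$. We colour these red or blue according to the parity of the number of minus signs.

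Doubling $C$ along the red facets, and then along the blue ones, gives a hyperbolic manifold $B$ made of four copies of $C$. It has a totally geodesic boundary component $\Sigma_f$ for each $f=\pm e_i$, and a cusp for each vertex $f+u$. The section of this cusp is a product bundle $T^2\times I$ joining $\Sigma_f$ to $\Sigma_u$. The torus $T^2$ consists of four squares with red and blue sides. We use the square in the original copy of $C$ to identify $H_1(T^2;\R)$ with the plane $\{f,u\}^\perp$.

Every signed permutation matrix $a$ acts on $B$, preserving the original copy of $C$. It sends $\Sigma_f$ to $\Sigma_{af}$, and acts on the planes $\{f,u\}^\perp$ by restriction. It exchanges red and blue exactly when it has an odd number of negative entries.

Let $\zeta$ be the product of the two mirror symmetries of $B$. It commutes with the matrices $a$, and preserves the orientation, each $\Sigma_f$ and each cusp. It acts as $-1$ on each $H_1(T^2;\R)$.

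\subsection{The chains}

With indices modulo $4$, define
$$a_i\colon\quad e_i\mapsto-e_{i+1},\quad e_{i+1}\mapsto-e_i,\quad e_{i+2}\mapsto-e_{i+3},\quad e_{i+3}\mapsto e_{i+2}.$$
Each $a_i$ has determinant $-1$ and exchanges red and blue. Put $b_i=a_i$ for $i$ odd, and $b_i=\zeta a_i$ for $i$ even. Gluing $\Sigma_{e_i}$ to $\Sigma_{-e_{i+1}}$ via $b_i$, for $i=1,\ldots,4$, we get an oriented hyperbolic manifold $M_0$ with $\chi(M_0)=4$.

Write $(f;u)$ for the product bundle at the vertex $f+u$, traversed from $\Sigma_u$ to $\Sigma_f$. If the gluing map on $\Sigma_f$ has matrix $a$, the next bundle in the chain is $(au;af)$. For $i=1,\ldots,4$ we find the chains
\begin{align*}
\mathcal A_i:&\quad (e_i;-e_{i+1})\xrightarrow{\ b_i\ }(e_i;-e_{i+1}),\\
\mathcal C_i:&\quad (e_i;e_{i+1})\xrightarrow{\ b_i\ }(-e_i;-e_{i+1})\xrightarrow{\ b_{i-1}^{-1}\ }(-e_{i+2};e_{i+3})\xrightarrow{\ b_{i+1}^{-1}\ }(e_i;e_{i+1}).
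\end{align*}
They use $16$ of the $24$ cusps of $B$. The other eight form two chains of length two and one of length four:
\begin{gather*}
(e_i;e_{i+2})\to(-e_{i+3};-e_{i+1})\to(e_i;e_{i+2})\qquad(i=1,2),\\
(e_1;-e_3)\to(e_4;-e_2)\to(e_3;-e_1)\to(e_2;-e_4)\to(e_1;-e_3).
\end{gather*}

The monodromy of a chain of even length preserves the colours, so it acts as $\pm1$ on $H_1(T^2;\R)$. By Lemma \ref{lem:eta}, such a chain has $\eta=0$, and so does any chain covering it below.

The monodromy $\rho$ of a chain of odd length, starting at $(f;u)$, is a quarter-turn of the plane $\{f,u\}^\perp$. We define the \emph{sign} of the chain as
$$\det(f,u,v,\rho v),$$
where $v$ is any unit vector in that plane. The cusp lies in the direction $f+u$, and the chain is traversed in the direction $f-u$. Since
$$\det(f+u,f-u,v,\rho v)=-2\det(f,u,v,\rho v),$$
the sign records the handedness of the quarter-turn in the oriented cusp section. By Lemma \ref{lem:eta}, it equals the $\eta$-invariant of the chain, up to a factor $\pm1$ common to all chains.

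\begin{lemma}\label{lem:signs}
The chains $\mathcal A_i$ have sign $+1$, and the chains $\mathcal C_i$ have sign $-1$.
\end{lemma}

\begin{proof}
Take $v=e_{i+3}$. Along $\mathcal A_i$, the matrix $a_i$ sends $v$ to $e_{i+2}$. Along $\mathcal C_i$, the three matrices act as
$$e_{i+3}\mapsto e_{i+2}\mapsto-e_{i+1}\mapsto e_{i+2}.$$
In both chains, $\zeta$ occurs an odd number of times exactly when $i$ is even. So in both cases $\rho v=(-1)^{i+1}e_{i+2}$. As $\det(e_i,e_{i+1},e_{i+2},e_{i+3})=(-1)^{i+1}$, we get
$$\det(e_i,\pm e_{i+1},v,\rho v)=\mp1.\qedhere$$
\end{proof}

\subsection{The covers}

By Lemma \ref{lem:signs}, the contributions cancel and $\sigma(M_0)=0$. However, the cube of a quarter-turn has the opposite handedness. We therefore unwrap the chains $\mathcal A_i$ three times, and keep the chains $\mathcal C_i$ as they are.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $G$ be a finite group generated by elements $x_1,\ldots,x_4$ of order $3$ such that
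\begin{equation}\label{eq:rel}
x_i=x_{i+1}x_{i-1}\qquad(i\in\Z/4).
\end{equation}
Take a copy $B_y$ of $B$ for each $y\in G$, and glue $\Sigma_{e_i}\subset B_y$ to $\Sigma_{-e_{i+1}}\subset B_{yx_i}$ via $b_i$. This gives a connected cover $M_G$ of $M_0$, with $\chi(M_G)=4|G|$.

Following $\mathcal C_i$ multiplies $y$ on the right by $x_ix_{i-1}^{-1}x_{i+1}^{-1}=1$. So $\mathcal C_i$ lifts to $|G|$ chains of sign $-1$. The chain $\mathcal A_i$ is covered by $|G|/3$ chains with monodromy $\rho^3=\rho^{-1}$, which also have sign $-1$. All the other chains have even length. By Proposition \ref{prop:LR},
$$|\sigma(M_G)|=4|G|+\tfrac43|G|=\tfrac{16}3|G|.$$

The relations \eqref{eq:rel} hold in the additive group $G=\Z/3$ with $x_i=(-1)^i$. Suitably oriented, $M_G$ then has $\chi=12$ and $\sigma=16$.

They also hold in the alternating group $G=\langle \alpha,\beta\mid \alpha^3,\beta^3,(\alpha\beta)^2\rangle$ of order $12$, with
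$$(x_1,x_2,x_3,x_4)=(\alpha,\ \beta,\ \beta\alpha^{-1},\ \beta^{-1}\alpha).$$
These elements have order $3$, as they are non-trivial in the abelianisation. In this case $M_G$ has $\chi=48$, and it has $64$ chains of odd length, all of sign $-1$.

Consider the hypersurface of $M_G$ along which $B_1$ is glued to $B_{x_1}$ via $b_1$. Exactly four chains of odd length meet it, one above each of $\mathcal A_1$, $\mathcal C_1$, $\mathcal C_2$ and $\mathcal C_4$, and each of them crosses it once. In particular, it does not separate. Take the dual cyclic cover of degree $j\equiv1\pmod4$. Each of these four chains is covered by a single chain, with monodromy $\rho^j=\rho$. Each of the other $60$ lifts to $j$ copies of itself. Suitably oriented, this cover has $\chi=48j$ and $\sigma=60j+4$.
\end{proof}

\end{document}
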